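\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Open orbits and complex structures on $S^6$]
{Open orbits and complex structures on $S^6$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Huckleberry, Kebekus and
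Peternell that no complex structure on $S^6$ is almost homogeneous.
Unlike the original proof, it does not rely on the assertion, refuted
in 2026, that such a manifold has only constant meromorphic functions.
By Riemann--Roch, the complement of an open orbit would contain a
surface on which non-zero sections of ambient line bundles have no
zeros. The leading polar coefficient of a closed meromorphic $1$-form
then gives a contradiction.
\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}

How symmetric can a complex structure on the $6$-sphere be? The
purpose of this note is to give a short proof of the following answer,
which for $S^6$ is the main theorem of Huckleberry, Kebekus and
Peternell \cite{HKP00}.

\begin{thm}\label{main}
Let $X$ be a compact complex threefold with the Betti numbers of
$S^6$. Then $\Aut_{\cO}(X)$ has no open orbit. In particular, no
complex structure on $S^6$ is almost homogeneous.
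\end{thm}

The theorem bears on $\PP_3$, because the blow-ups of a complex $S^6$
at points in different orbits are inequivalent complex structures on
the differentiable manifold $\PP_3$ (see \cite[sect.~1]{HKP00}).

The only earlier proof known to us is that of \cite{HKP00}, which is
surveyed in \cite{LRS18}. It starts from the assertion of
\cite{CDP98} that the algebraic dimension $a(X)$ is zero. It then uses
the list of $3$-dimensional solvable groups, the classification of
compact surfaces and of almost homogeneous surfaces, and a long
analysis of $\CC^*$-actions on a non-normal rational surface.

That starting point is no longer available. Complex structures on
$S^6$ with $a(X)=1$ were constructed in \cite{AC26}; see \cite{Eng26}
for a self-contained account. Accordingly, Peternell \cite{Pet26} now
quotes the result of \cite{HKP00} under the hypothesis $a(X)=0$.

Our proof makes no assumption on $a(X)$. It uses none of the
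classifications just mentioned, and no surface is normalized or
resolved. The main new point is proposition~\ref{inert}: the complement
of an open orbit has a connected component $S$ which is an irreducible
surface, and on which no non-zero section of a line bundle coming from
$X$ can vanish. With this at hand, the case occupying sections 7--9 of
\cite{HKP00} is settled in half a page (proposition~\ref{solvable}).

Several ideas are borrowed. From \cite{HKP00} we take the comparison of
the Betti numbers of the open orbit with those of its complement, the
division into a semisimple and a solvable case, and the exclusion of
$SL_2$-fixed points. Lemma~\ref{free} condenses the normalizer and
torus-action arguments of that paper. Combining Riemann--Roch with
vanishing for a generic twist is the method of Campana, Demailly and
Peternell, and lemma~\ref{vanishing} is a variant of
\cite[prop.~1.1]{CDP98}. Lemma~\ref{period} is a weak form of Yorke's
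bound on periods \cite{Yor69}, and it is applied as in Mahler's
compactness criterion for lattices. All of these steps are proved
below; no result of \cite{HKP00} or \cite{CDP98} is assumed.

\section{Setup and standard facts}

\subsection{Notation and plan of the proof}

Let $X$ be as in theorem~\ref{main}. The identity component $G$ of
$\Aut_{\cO}(X)$ is a complex Lie group with Lie algebra
$\fg=H^0(X,TX)$. Put
$$
\Omega:=\{x\in X:\fg\text{ spans }T_xX\},\qquad E:=X\setminus\Omega .
$$
Until the end of section~\ref{sect:solvable} we assume that the theorem
fails, i.e., that $\Omega\ne\emptyset$. Since $E$ is analytic, $\Omega$
is dense and connected, and is therefore a single $G$-orbit. By a
\emph{surface} we mean a reduced irreducible closed analytic subset of
$X$ of dimension $2$.

The surface $S$ is found in section~\ref{sect:inert}. In
section~\ref{sect:moving} it is used to show that no surface meets
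$\Omega$, whence $\dim G=3$. Thus $\fg$ is either
$\mathfrak{sl}_2$ or solvable. These cases are excluded in
sections~\ref{sect:semisimple} and~\ref{sect:solvable}.

\subsection{Consequences of the topology of $X$}

\begin{lem}\label{top} \
\begin{enumerate}
\item Every vector field on $X$ has a zero.
\item An irreducible compact curve which meets a surface is contained
in it.
\item We have $\chi(X,TX)=1$, and $\chi(X,L)=0$ for every line bundle
$L$.
\item If $A\subsetneq X$ is a non-empty analytic set, then
$b_1(X\setminus A)$ is the number of surfaces in $A$, and
$b_5(X\setminus A)=b_0(A)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The Euler number is $c_3(X)=2$, which gives (1). The rational classes
$c_1$ and $c_2$ of any vector bundle $W$ vanish. Hence curves and
divisors have intersection number zero, which gives (2), and the
Riemann--Roch formula \cite{AS68} reads $\chi(X,W)=c_3(W)/2$, which
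gives (3). For (4) use the duality isomorphisms
$$
H_q(X\setminus A;\QQ)\cong H^{6-q}(X,A;\QQ)\cong
\tilde H^{5-q}(A;\QQ),\qquad q=1,5. \qedhere
$$
\end{proof}

\subsection{General theorems}

For $\tau\in H^1(X,\cO_X)$ let $L_\tau$ be the line bundle given by the
exponential sequence. Exponentiating linear combinations of cocycles
shows that the $L_\tau$ form a holomorphic family. Since $H^2(X,\ZZ)$
is finite, every line bundle has a positive power in this family. We
use the following classical results, in which $\cF$ is any coherent
sheaf on $X$.

\begin{description}
\item[Semicontinuity] The number $\chi(\cF\otimes L_\tau)$ is
independent of $\tau$, and the set of $\tau$ with
$H^0(\cF\otimes L_\tau)\neq0$ is analytic (Grauert; see
\cite[ch.~III]{BS76}).

\item[Serre duality]
$H^q(X,\cF)^*\cong\operatorname{Ext}^{3-q}(\cF,K_X)$ (see
\cite{RR70}).

\item[Krasnov's theorem] A connected compact complex manifold with
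infinitely many irreducible hypersurfaces carries a non-constant
meromorphic function \cite{Kra75}.

\item[Linearization] A compact group of automorphisms of a complex
manifold acts linearly in suitable holomorphic coordinates centered at
any of its fixed points (Cartan; see \cite[ch.~2]{Akh95}).

\item[Maximal compact subgroups] A connected Lie group has a maximal
compact subgroup as a deformation retract \cite{Iwa49}.
\end{description}

\section{The Riemann--Roch argument}\label{sect:inert}

\begin{notation}
A surface $S$ is called \emph{inert} if, for every line bundle $L$ on
$X$, every non-zero element of $H^0(S,L|_S)$ is nowhere vanishing.
\end{notation}

An inert surface meets no other surface $S'$, as one sees by
restricting the canonical section of $\cO_X(S')$.

Call a coherent sheaf \emph{pure} if none of its non-zero local
sections has support of dimension $\le1$. By Riemann's extension
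theorem in codimension two, the cokernel of an injective map of locally
free sheaves is pure.

\begin{lem}\label{vanishing}
Let $D$ be an effective divisor with no inert component, and let $\cF$
be a pure sheaf annihilated by $\cO_X(-D)$. Then
$H^0(\cF\otimes L_\tau)=0$ for all $\tau$ outside a proper analytic
subset of $H^1(X,\cO_X)$.
\end{lem}

\begin{proof}
Write $D=S+D'$, with $S$ a surface and $D'\ge0$. The kernel and the
image of the natural map $\cF\to\cF\otimes\cO_X(S)$ are pure, and are
annihilated by $\cO_X(-S)$ and $\cO_X(-D')$ respectively. By induction
we may therefore assume that $D=S$. By semicontinuity it suffices to
obtain the vanishing for one $\tau$.

Choose a line bundle $M$ on $X$ and a non-zero section $\sigma$ of
$M|_S$ vanishing at a point $p$. Since $\cF$ is pure, multiplication
by $\sigma^k$ embeds $H^0(\cF\otimes M^{-k})$ in the finite-dimensional
space $H^0(\cF)$. The images form a decreasing chain. A section lying
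in all of them has germ zero at $p$, by Krull's intersection theorem.
Its support is then a proper analytic subset of $S$, so the section is
zero. Hence $H^0(\cF\otimes M^{-k})=0$ for all large $k$, and we may
choose $k$ so that $M^{-k}$ is one of the $L_\tau$.
\end{proof}

\begin{prop}[Riemann--Roch argument]\label{inert}
Some connected component of $E$ is an inert surface $S$.
\end{prop}

\begin{proof}
Choose $V_1,V_2,V_3\in\fg$ with $V_1\wedge V_2\wedge V_3\not\equiv0$,
and let $D$ be the zero divisor of this section. Its support contains
$E$. The three fields define an exact sequence
$$
0\to\cO_X^{3}\to TX\to\cQ\to0 ,
$$
and $\chi(\cQ)=1$ by lemma~\ref{top}(3). The sheaf $\cQ$ is the direct
sum of its parts $\cQ_Y$ along the connected components $Y$ of $D$.
Fix $Y$ with $\chi(\cQ_Y)>0$.

The sheaf $\cR_Y:=\mathcal Ext^1(\cQ_Y,K_X)$ is the part along $Y$ of
the cokernel of the transposed map
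$T^*X\otimes K_X\to K_X^{\oplus3}$. Thus $\cQ_Y$ and $\cR_Y$ are pure,
and by Cramer's rule they are annihilated by $\cO_X(-Y)$. Since
$\mathcal Hom(\cQ_Y,K_X)=0$, Serre duality gives
$H^3(\cQ_Y\otimes L_\tau)=0$ and
$H^2(\cQ_Y\otimes L_\tau)^*\cong H^0(\cR_Y\otimes L_{-\tau})$. So for
every $\tau$
$$
0<\chi(\cQ_Y\otimes L_\tau)\le
h^0(\cQ_Y\otimes L_\tau)+h^0(\cR_Y\otimes L_{-\tau}).
$$
By lemma~\ref{vanishing}, $Y$ has an inert component $S$. As $S$ meets
no other surface, it is the whole support of $Y$. It remains to show
that $S\subset E$.

Otherwise there are $W_1,W_2,W_3\in\fg$ whose exterior product is
non-zero at one point of $S$, and hence, $S$ being inert, at every
point of $S$. In this frame $\cQ_Y$ is the cokernel of a $3\times3$
matrix of functions holomorphic near $S$. If such a function vanishes
to order exactly $k\ge0$ along $S$, it induces a non-zero section of
$\cO_X(-kS)|_S$. This section has no zeros, so the function generates
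$\cO_X(-kS)$ near $S$. An entry of least order therefore divides all
the others, and row and column operations diagonalize the matrix. Thus
$\cQ_Y\cong\bigoplus_{i}\cO_X/\cO_X(-k_iS)$. Now lemma~\ref{top}(3)
gives $\chi(\cQ_Y)=0$, contrary to the choice of $Y$.
\end{proof}

We fix such a surface $S$. It is $G$-stable, because $G$ is connected.
Lemma~\ref{top}(4) yields the following consequence.

\begin{cor}\label{betti}
If $b_5(\Omega)=0$, then $E=S$ and $b_1(\Omega)=1$. \qed
\end{cor}

\section{Elimination of surfaces meeting $\Omega$}\label{sect:moving}

This section takes the place of the hypothesis $a(X)=0$. Fix a norm on
$\fg$.

\begin{lem}\label{period}
There is an $\varepsilon>0$ such that, for $V\in\fg$ with
$\|V\|<\varepsilon$, every fixed point of $\exp(V)$ is a zero of $V$.
\end{lem}

\begin{proof}
Cover $X$ by finitely many coordinate balls, each relatively compact in
its chart. Suppose that $\exp(V).x=x$. If $V$ is small enough,
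independently of $x$, then the loop $u(t)=\exp(tV).x$, $0\le t\le1$,
lies in one of the balls, and $V$ has Lipschitz constant at most
$\frac12$ there. With $m=\max|u'|$ we get $|u'(t)-u'(s)|\le m/2$ for
all $s,t$. Since $u'$ has mean value zero, $m\le m/2$. Hence $m=0$.
\end{proof}

\begin{prop}\label{nosurface}
No surface meets $\Omega$.
\end{prop}

\begin{proof}
Suppose that one does. Its translates cover $\Omega$, so by Krasnov's
theorem there is a non-constant meromorphic function $\varphi$ on $X$.

\smallskip\noindent\emph{Step 1: a fibration.}
Resolve the indeterminacy of $\varphi$ and take the Stein
factorization. The base curve is $\PP_1$, since $b_1(X)=0$. We may thus
assume that the level divisors $X_t$, $t\in\PP_1$, of $\varphi$ are
connected. They cover $X$, and any two of them intersect exactly in the
indeterminacy set, which has dimension $\le 1$. We may suppose that $S$
meets $X_\infty$. As $S$ meets no other surface, it is the support of
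$X_\infty$ and is disjoint from $X_0$. So $\varphi:X\to\PP_1$ is
holomorphic with connected fibers, and $S=\varphi^{-1}(\infty)$. Every
$V\in\fg$ therefore descends to a field $\bar V$ on $\PP_1$. Since $S$
is $G$-stable, $\bar V$ has the form $(at+b)\partial_t$.

\smallskip\noindent\emph{Step 2: the fibers.}
On a surface other than $S$ the function $\varphi$ has no poles and is
constant. Thus three generically independent elements of $\fg$ form a
frame of $TX$ outside finitely many fibers. Let $F$ be a regular fiber
along which they do. Their images under $d\varphi$ are constant on $F$,
so two linear combinations $V_1,V_2\in\fg$ form a frame of $TF$. The
dual $1$-forms are closed, as are all holomorphic $1$-forms on a smooth
compact surface. Hence $V_1$ and $V_2$ commute on $F$, and $F$ is a
torus.

If $\bar V=\partial_t$ for some $V\in\fg$, then the flow of $V$ gives
$X\setminus S\cong F\times\CC$, contrary to $b_1(X\setminus S)=1$. So
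the fields $\bar V$, which do not all vanish at $\varphi(F)$, form a
$1$-dimensional space. After an affine change of $t$ this space is
spanned by $t\partial_t$, and $F=\varphi^{-1}(1)$. In particular
$\bar V_1=\bar V_2=0$.

Choose $V\in\fg$ with $\bar V=t\partial_t$. For $z\in\CC$ the
automorphism $\exp(zV)$ maps $F$ onto $F_z:=\varphi^{-1}(e^z)$. The
fields $V_1,V_2$ are tangent to all the tori $F_z$. They therefore
commute, and define an action of $\CC^2$ on $X$ which preserves each
fiber of $\varphi$.

\smallskip\noindent\emph{Step 3: the period lattices.}
Define an entire function $\delta$, with $\delta(0)=1$, by
$$
\bigl(\exp(zV)^*(V_1\wedge V_2)\bigr)|_F=\delta(z)\,(V_1\wedge V_2)|_F .
$$
If $\delta(z)\neq0$, then $F_z$ is a single orbit $\CC^2/\Lambda_z$,
and for the Euclidean metric of $\CC^2$
$$
\vol(\CC^2/\Lambda_z)=|\delta(z)|^{-2}\vol(\CC^2/\Lambda_0).
$$
By lemma~\ref{period} there is an $r>0$, independent of $z$, such that
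balls of radius $r$ embed in $\CC^2/\Lambda_z$. Thus $\delta$ is
bounded, and $\delta\equiv1$ by Liouville's theorem.

The flat tori $\CC^2/\Lambda_z$ therefore all have the same volume.
Their diameters are then bounded, because a shortest geodesic of length
$d$ carries the centers of at least $d/2r$ disjoint open balls of
radius $r$. In other words, there is a compact set $B\subset\CC^2$ such
that
\begin{equation}\label{eq:orbit}
y\in B.x\quad\text{whenever}\quad\varphi(x)=\varphi(y)\in\CC^* .
\end{equation}
Since $\varphi$ is open, every pair $(x,y)$ with
$\varphi(x)=\varphi(y)$ is a limit of pairs as in \eqref{eq:orbit}.
So every fiber of $\varphi$ is a single $\CC^2$-orbit. The fibers are
$2$-dimensional, and hence $V_1$ has no zero. This contradicts
lemma~\ref{top}(1).
\end{proof}

\begin{cor}\label{dim3}
A non-zero element of $\fg$ has no zero in $\Omega$. In particular
$\dim G=3$, and $E$ is a union of surfaces.
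\end{cor}

\begin{proof}
Given $V_1\ne0$, choose $V_2,V_3\in\fg$ with
$V_1\wedge V_2\wedge V_3\not\equiv0$. The zero set of this section is a
union of surfaces and contains $E$. By proposition~\ref{nosurface} it
equals $E$.
\end{proof}

\section{The semisimple case}\label{sect:semisimple}

\begin{prop}\label{semisimple}
The Lie algebra $\fg$ is not $\mathfrak{sl}_2$.
\end{prop}

\begin{proof}
Otherwise $\fg$ integrates to an action of $SL_2(\CC)$. Let
$T\subset SU_2$ be the diagonal circle. By lemma~\ref{top}(1) it has a
fixed point $p$, and by corollary~\ref{dim3} all its fixed points lie
in $E$.

If $L$ is an $SU_2$-equivariant line bundle on $X$, then the weight of
$T$ on $L_p$ is, up to sign, the degree of the pull-back of $L$ under
the orbit map $S^2=SU_2/T\to X$. This is zero, since $b_2(X)=0$. Taking
$L=K_X$, we see that the weights of $T$ on $T_pX$ have sum zero. Taking
$L=\cO_X(-E)$, with $E$ reduced, and averaging a local generator over
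$T$, we obtain a $T$-invariant reduced equation $f$ of $E$ at $p$.

The point $p$ is not fixed by $SU_2$. Indeed, every $3$-dimensional
representation of $SL_2$ has a non-zero invariant linear or quadratic
form. Linearization would thus give a non-constant function near $p$
annihilated by $\fg$, whereas $\Omega$ is dense.

So one of the two root vectors $V\in\fg$ is non-zero at $p$. Choose
coordinates $x,y,z$ centered at $p$ in which $T$ acts diagonally and
$V(p)=\partial_x$. The weights are $(\pm2,a,b)$, and so $a+b\neq0$.
Since $V$ is tangent to $E$, its flow exhibits $E$ near $p$ as the
product of a disc and the curve $E\cap\{x=0\}$. Hence
$f_0(y,z):=f(0,y,z)$ is a non-zero germ without multiple factors. It is
$T$-invariant and vanishes at the origin.

Since $(a,b)\ne(0,0)$, the invariant monomials in $y,z$ are the powers
of a single monomial. Thus $f_0$ is a unit times an invariant monomial,
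which must be $y$, $z$ or $yz$. The last is excluded by $a+b\neq0$, so
we may assume that it is $y$. Then $a=0$, and the $y$-axis consists of
$T$-fixed points without being contained in $E$. This is a
contradiction.
\end{proof}

\section{The solvable case}\label{sect:solvable}

By corollary~\ref{dim3} and proposition~\ref{semisimple}, $\fg$ is
solvable of dimension $3$. It has a $2$-dimensional Abelian ideal
$\fn\supset[\fg,\fg]$. Indeed, if $[\fg,\fg]$ has dimension $2$, it is
Abelian because it is nilpotent. If $[\fg,\fg]\subset\CC W$ with
$W\neq0$, take for $\fn$ a plane through $W$ in the kernel of
$\operatorname{ad}W$. Let $N:=\exp(\fn)$, an Abelian normal subgroup of
$G$.

\subsection{The isotropy group}

\begin{lem}\label{free}
The group $G$ acts freely on $\Omega$.
\end{lem}

\begin{proof}
Suppose that $\gamma\in G\setminus\{e\}$ fixes $x\in\Omega$. In the
chart $V\mapsto\exp(V).x$ at $x$ it acts as $\Ad\gamma$. Its fixed
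point set $X^\gamma$ is a proper analytic subset of $X$, so
proposition~\ref{nosurface} gives $\dim\ker(\Ad\gamma-1)\le1$. In
particular $\gamma\notin N$; that is, $N$ acts freely on $\Omega$.

Since $\Ad\gamma-1$ maps $\fg$ into $\fn$, its kernel is a line
$\CC V$. The irreducible component $C$ of $X^\gamma$ through $x$ is
thus a compact curve, stable under the flow of $V$. By
lemma~\ref{top}(2) it lies in $\Omega$, where $V$ has no zeros. So $C$
is a single orbit $\CC/\Lambda$ of this flow, an elliptic curve.

If $V\in\fn$, then $\exp(\Lambda V)=\{e\}$, because $N$ acts freely.
The compact complex group $\CC/\Lambda$ then acts non-trivially on $X$
and fixes a zero of $V$. This is impossible by linearization, since its
holomorphic representations are trivial. Hence $\fg=\fn\oplus\CC V$,
and $\Ad\gamma$ fixes no non-zero vector of $\fn$. The kernel of
$\exp:\fn\to N$ is discrete and $\Ad(G)$-stable, so the connected group
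$G$ fixes it pointwise. It is therefore zero.

Now consider
$$
\fn\times C\to\Omega,\qquad (W,y)\mapsto\exp(W).y .
$$
This map is locally biholomorphic, and it is surjective since
$G=N\exp(\CC V)$. It is also injective: if $\exp(W).y=y'$ with
$y,y'\in C$, then applying $\gamma$ gives $\exp(\Ad\gamma(W)).y=y'$, so
$\Ad\gamma(W)=W$ and $W=0$. Thus $\Omega\cong\CC^2\times C$. But then
$b_5(\Omega)=0$ and $b_1(\Omega)=2$, contrary to
corollary~\ref{betti}.
\end{proof}

\begin{cor}\label{circle}
We have $E=S$ and $H_1(\Omega,\ZZ)\cong\ZZ$. There is a circle
$T\subset G$ which fixes a point $p\in S$, and each of whose orbits in
$\Omega$ generates $H_1(\Omega,\ZZ)$.
\end{cor}

\begin{proof}
The solvable group $G\cong\Omega$ retracts onto a maximal compact
subgroup $T$, which is a real torus. A zero $p$ of a field generating a
dense one-parameter subgroup of $T$ is a $T$-fixed point. By
linearization $T$ acts faithfully on $T_pX$, so $\dim T\le3$ and
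$b_5(\Omega)=0$. Corollary~\ref{betti} now gives $E=S$ and $\dim T=1$.
Finally $p\notin\Omega$ by lemma~\ref{free}.
\end{proof}

\subsection{The residue argument}

The next statement contradicts the choice of $S$, and so completes the
proof of theorem~\ref{main}.

\begin{prop}[residue argument]\label{solvable}
For some $l>0$ the bundle $\cO_X(lS)|_S$ has a non-zero section which
vanishes at $p$.
\end{prop}

\begin{proof}
Cover $S$ by finitely many coordinate balls $U$, each with a reduced
equation $f_U$ of $S$. By linearization we may take one of them, $U_0$,
to be $T$-stable and centered at $p$, with $f_{U_0}$ an eigenfunction
of $T$, say of weight $k$.

Since the smooth locus of $S$ is connected, all small positive
meridians around it have the same class $\mu\in H_1(\Omega,\ZZ)$. A
loop in $U\setminus S$ bounds a disc in $U$ which meets $S$ only at
smooth points, and transversally. Its class in $\Omega$ is therefore
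$n\mu$, where $n$ is the winding number of $f_U$ along the loop. Apply
this to a $T$-orbit in $U_0\setminus S$. By corollary~\ref{circle} we
find that $k=\pm1$ and that $\mu$ generates $H_1(\Omega,\ZZ)$.

Let $\lambda$ be a linear form on $\fg$ with kernel $\fn$, and define a
holomorphic $1$-form $\alpha\neq0$ on $\Omega$ by
$\alpha(V)=\lambda(V)$ for all $V\in\fg$. It is closed and
$G$-invariant because $\lambda$ vanishes on $[\fg,\fg]$, and it is
meromorphic on $X$ by Cramer's rule. Put
$c:=\frac1{2\pi i}\int_\mu\alpha$. By the preceding paragraph
$\alpha-c\,df_U/f_U$ has no periods on $U\setminus S$, so
$$
\alpha=c\,\frac{df_U}{f_U}+dh_U,\qquad h_U\in\cO(U\setminus S).
$$
Since $dh_U$ has a pole of bounded order along $S$, so has $h_U$: use
Laurent expansion at the smooth points of $S$, and Riemann's extension
theorem at the others. On overlaps the differences $h_U-h_{U'}$ are
holomorphic, because $f_U/f_{U'}$ is a unit. Let $l\ge0$ be the least
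integer such that all the functions $f_U^{\,l}h_U$ are holomorphic.

Suppose that $l=0$. The periods of $\alpha$ on $\Omega$ lie in
$2\pi ic\,\ZZ$. Hence $\exp(c^{-1}\!\int\alpha)$ if $c\neq0$, or
$\int\alpha$ if $c=0$, is a non-constant holomorphic function on
$\Omega$. Up to a constant it is given on $U$ by $f_U\exp(h_U/c)$,
respectively by $h_U$, so it extends holomorphically to the compact
manifold $X$. This is absurd.

Thus $l>0$. The $h_U$ are local sections of $\cO_X(lS)$ whose
differences lie in $\cO_X((l-1)S)$. They define a section of
$\cO_X(lS)|_S$, which is non-zero by the minimality of $l$. The form
$dh_{U_0}$ is $T$-invariant, so $h_{U_0}$ differs from its $T$-average
by a constant and is itself invariant. The holomorphic function
$f_{U_0}^{\,l}h_{U_0}$, which represents the section near $p$, thus has
weight $kl\neq0$. It therefore vanishes at $p$.
\end{proof}

\section{Concluding remarks}

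Only the Betti numbers of $X$ were used, so theorem~\ref{main} also
covers rational homology spheres with torsion, such as the threefold of
\cite{Wan26}.

The theorem says that any three holomorphic vector fields on $X$ are
linearly dependent at every point. If $a(X)=0$, this implies
$h^0(X,TX)\le2$, as observed in \cite[sect.~1]{HKP00}. That deduction
uses the absence of non-constant meromorphic functions once more, and
we make no claim about this bound when $a(X)>0$.

\end{document}
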